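# Toric schemes and tropical compactifications over arbitrary valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubler constructed toric schemes and tropical compactifications over valuation rings of rank at most one, and gave a sufficient condition for a fan to be tropical. We remove the rank restriction and replace the sufficient condition by a necessary and sufficient one. We also prove Sumihiro's theorem on split torus actions for all normal separated integral schemes. From it we classify normal toric schemes of finite type over every valuation ring, answering a question of Foster and Ranganathan.

## 1. Introduction

### 1.1 Previous results

**Toric schemes.** Normal toric varieties over fields and discrete valuation rings are classified in [KKMS]. Gubler [G] constructed toric schemes in rank one, and Gubler–Soto [GS] classified the normal ones of finite type. The classification needs Sumihiro's theorem on invariant affine covers. That theorem is known over fields, over normal noetherian bases under hypotheses on the fibres [Su], and for toric varieties in rank one [GS]. An étale-local version holds over general bases [AHR]. Foster–Ranganathan [FR] constructed toric schemes in finite rank. They left Sumihiro's theorem and the classification open in higher rank.

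**Tropical compactifications.** These were constructed by Tevelev [T] over algebraically closed fields, and by Luxton–Qu [LQ] in a discretely valued setting. In rank at most one, Gubler proved two theorems:

- Every admissible subdivision of the part of the Gröbner fan lying in the tropical cone is tropical [G, Theorem 12.3].
- A compactification meets all orbits properly exactly when the support of the fan is the tropical cone [G, Theorem 14.9]. He credits some of the arguments to Payne.

Remark 1.3.1 of [FR] suggests compactifications with proper intersections in finite rank.

The correct support does not make a fan tropical [ST, Example 3.10], [C], although it does for schön varieties [LQ]. For simple normal crossings pairs over an algebraically closed field, Kennedy-Hunt and Ranganathan [KR, Theorem B] characterize the *smooth* subdivisions that make a coherent sheaf transverse. This is the constant-coefficient, unimodular antecedent of Theorem C(2) below. Unlike them, we treat only subschemes of tori.

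### 1.2 Definitions

Let $(K,v)$ be a valued field with valuation ring $V$. Its value group $\Gamma$ is **any** totally ordered abelian group. Let $M,N$ be dual lattices of rank $n$. Put
$$\mathbb T=\operatorname{Spec}\mathbb Z[M],\qquad T=\mathbb T_K,\qquad L=M\oplus\Gamma,\qquad \Gamma_+=\Gamma_{\ge0}.$$
Unlabelled products are over $\mathbb Z$. For $\ell=(u,\gamma)\in L$, write $x^\ell=a\chi^u$ with $v(a)=\gamma$. This *monomial* is defined up to $V^\times$.

For a monoid $\Gamma_+\subset S\subset L$, let $V[S]$ be the $V$-span of the $x^\ell$ with $\ell\in S$. Every $M$-graded $V$-subalgebra of $K[M]$ is $V[S]$ for a unique $S$.

A *toric scheme* is a quasi-compact separated integral $V$-scheme with a $\mathbb T_V$-action, whose generic fibre contains $T$ as an equivariant open subscheme.

Consider homomorphisms $w$ from $L$ to totally ordered abelian groups with $w(\Gamma_+)\ge0$. Identify two of them if they have the same set $\{w\ge0\}$. A *cone* is a set
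$$\sigma=\{w: w(\ell_1)\ge0,\dots,w(\ell_r)\ge0\},\qquad \ell_i=(u_i,c_i),\tag{1}$$
where the $u_i$ span $M_{\mathbb Q}$. Put $S_\sigma=\{\ell:w(\ell)\ge0\text{ for all }w\in\sigma\}$ and $U_\sigma=\operatorname{Spec}V[S_\sigma]$. The *faces* of $\sigma$ are the sets $\sigma\cap\{w(\ell)=0\}$ with $\ell\in S_\sigma$.

A *fan* $\Sigma$ consists of the faces of finitely many cones, any two of which meet in a common face. The $U_\sigma$ glue to a normal toric scheme $Y_\Sigma$ (§3.1). In rank one, the inequalities (1) also define a $\Gamma$-admissible cone in $N_{\mathbb R}\times\mathbb R_+$. It has the same monoid by Farkas' lemma, so we recover Gubler's schemes.

Fix any algebraically closed, nontrivially valued extension $F$ of $K$. Let $F^\circ$, $\tilde F$ and $G$ be its valuation ring, residue field and value group. There is a surjection $\operatorname{trop}:T(F)\to N_G=\operatorname{Hom}(M,G)$. For $\ell=(u,\gamma)$ put $\ell(\omega)=\langle u,\omega\rangle+\gamma$.

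The cone (1) defines a polyhedron $\sigma(G)=\{\omega\in N_G:\ell_i(\omega)\ge0\text{ for all }i\}$. Let $|\Sigma(G)|$ be the union of these polyhedra. The *cells* of $\Sigma$ are their open faces, that is, the nonempty sets
$$\Delta=\{\omega:\ell_i(\omega)=0\ (i\in J),\ \ \ell_i(\omega)>0\ (i\notin J)\}.\tag{2}$$
Let $T_\Delta\subset\mathbb T_{\tilde F}$ be the subtorus whose cocharacters are those parallel to $\Delta$. Cells correspond to orbits $O_\Delta$ in the closed fibre of $Y_\Sigma$ (§3.2).

Let $X\subset T$ be a nonempty closed subscheme, and put $\operatorname{Trop}X=\operatorname{trop}X(F)$. For $t\in T(F)$, let $\operatorname{in}_tX$ be the special fibre of the schematic closure of $t^{-1}X_F$ in $\mathbb T_{F^\circ}$. For a toric scheme $Y$, let $\mathcal X$ be the schematic closure of $X$ in $Y$, and let
$$m:\mathbb T\times\mathcal X\to Y$$
be multiplication.

- $\Sigma$ is *tropical* if, for $Y=Y_\Sigma$, the scheme $\mathcal X$ is universally closed over $V$ and $m$ is faithfully flat.
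- $\Sigma$ is *supported on* $\operatorname{Trop}X$ if $|\Sigma(G)|=\operatorname{Trop}X$ and $\sigma(G)\ne\emptyset$ for every maximal $\sigma\in\Sigma$.

In rank one, these agree with [G, Definition 12.1] and with the condition $|\Sigma|=\operatorname{Trop}_W(X)$. This follows from [G, 11.12–11.13] and §5.1. We say "universally closed" because, already in rank one, $Y_\Sigma$ need not be of finite type.

### 1.3 Results

**Theorem A.** *Every normal separated integral scheme with a $\mathbb T$-action is covered by invariant affine open subschemes.*

For a cone (1), let $\Gamma_\sigma$ be the quotient of $\Gamma$ by the convex subgroup $\Theta_\sigma=\Gamma\cap S_\sigma\cap(-S_\sigma)$. If $\sigma(G)\neq\emptyset$, then $\Gamma_\sigma=\Gamma$. Let $\varepsilon_\sigma$ be the least positive element of $\Gamma_\sigma$, or $0$ if there is none. Let $P_\sigma\subset\operatorname{Hom}(M,\Gamma_\sigma\otimes\mathbb Q)$ be the polyhedron defined by the $\ell_i$.

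**Theorem B.** *The map $\Sigma\mapsto Y_\Sigma$ is a bijection between:*

- *fans such that, for all $\sigma\in\Sigma$, the vertices of $P_\sigma$ lie in $\operatorname{Hom}(M,\Gamma_\sigma+\mathbb Q\varepsilon_\sigma)$;*
- *normal toric schemes of finite type over $V$, up to isomorphisms that are the identity on $T$.*

For example, for $\Gamma=\mathbb Z^2$ ordered lexicographically and $n=1$, the vertex $(0,\frac12)$ is allowed and $(\frac12,0)$ is not.

**Theorem C.** *Let $X\subset T$ be any nonempty closed subscheme.*

1. *Tropical fans exist. There is also a toric scheme of finite type, possibly non-normal, for which $\mathcal X$ is projective over $V$ and $m$ is faithfully flat.*
2. *For a cell $\Delta$ of any fan, the following are equivalent:*
   - *(a) $m$ is flat at all points over $O_\Delta$;*
   - *(b) the schemes $\operatorname{in}_tX$ with $\operatorname{trop}t\in\Delta$ are $\mathbb T(\tilde F)$-translates of one another;*
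   - *(c) each of these schemes is $T_\Delta$-invariant.*
3. *A fan is tropical if and only if it is supported on $\operatorname{Trop}X$ and all its cells satisfy (c).*

**Theorem D.** *Let $X$ have pure dimension $d$. A fan $\Sigma$ is supported on $\operatorname{Trop}X$ if and only if $\mathcal X$ is universally closed and, for every orbit $O$ in every fibre of $Y_\Sigma$, the intersection $\mathcal X\cap O$ is nonempty of pure dimension $d+\dim O-n$.*

**Corollary E.**

1. *For any valued extension $K'/K$, a fan is tropical for $X$ if and only if the induced fan is tropical for $X_{K'}$.*
2. *If $X$ is pure-dimensional and all $\operatorname{in}_tX$ are reduced, then every fan supported on $\operatorname{Trop}X$ is tropical.*

Theorems A and B answer the question of [FR], including in infinite rank. Theorems C and D extend Gubler's two theorems to all valuation rings.

To my knowledge, Theorem C(2),(3) and Corollary E are new in this generality even in rank one. For tropical fans, [G, Corollary 12.9] proves (a)⇒(b), and the converse is the main point here. Corollary E(2) weakens the smoothness hypothesis of [LQ] to reducedness. Corollary E(1) is not formal, because forming $Y_\Sigma$ does not commute with base change.

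### 1.4 Cited tools

Besides basic scheme theory, we use the following.

**(T1)** The theory of nontrivial divisible ordered abelian groups is complete and has quantifier elimination [R].

**(T2)** Any two algebraically closed, nontrivially valued extensions of a valued field satisfy the same first-order sentences with parameters in that field [R].

**(T3)** Let $Z$ be proper over a noetherian ring with an ideal $\mathfrak a$, and let $\mathcal G$ be coherent on $Z$. Then the map of inverse systems
$$H^0(\mathcal G)/\mathfrak a^jH^0(\mathcal G)\to H^0(\mathcal G/\mathfrak a^j\mathcal G)$$
is a *pro-isomorphism*: in its kernel and cokernel, each term receives the zero map from some later term. This is the theorem on formal functions [EGA III, 4.1.7].

**(T4)** For a morphism of finite type, the local fibre dimension is upper semicontinuous. Near a point where it equals $e$, the source is quasi-finite over affine $e$-space over the base. For an integral flat scheme of finite type over a valuation ring, a nonempty special fibre has pure dimension equal to that of the generic fibre [St, 02FZ, 00QE, 00QK].

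**(T5)** For a quasi-compact separated morphism, it suffices to check the valuative criterion of universal closedness on field-valued points that factor through a given quasi-compact morphism with dense image in the source [St, 0894].

## 2. Proof of Theorem A

Like Sumihiro, we study translates of the boundary of an affine open set. We use Gauss's lemma in place of the theory of divisors.

Let $A$ be a normal domain with fraction field $Q$. Then:

> (∗) If $f,h\in Q[M]$ and $fh\in A[M]$, every product of a coefficient of $f$ and a coefficient of $h$ lies in $A$.

For valuation rings this is Gauss's lemma, and $A$ is an intersection of valuation rings. In particular, if $f$ has a coefficient in $A^\times$, then $h\in A[M]$.

Let $Y$ be the given scheme and $Q$ its function field. Let $\mu,p:\mathbb T\times Y\to Y$ be the action and the projection. Fix a nonempty affine open $U$. Then $\Omega=\mu^{-1}(U)\cong\mathbb T\times U$ is affine.

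Replace $Y$ by the invariant quasi-compact open set $p(\Omega)\supset U$. Now $p:\Omega\to Y$ is surjective, and it is affine because $Y$ is separated. Its generic fibre is an affine open subset of the factorial scheme $\mathbb T_Q$. Hence it is $D(f)$ for a squarefree $f=\sum f_u\chi^u\in Q[M]$.

**Step 1.** *For each local ring $A=\mathcal O_{Y,y}$ there is $u$ with $f/f_u\in A[M]$, and then $\Omega_A=D(f/f_u)$.*

If $g\in A[M]$ and $D(g)\subset\Omega_A$, then $f$ divides $g$ in $Q[M]$. Since $\Omega_A$ meets the closed fibre, we can choose such a $g=fh$ with a unit coefficient. By (∗), all $f_uh_{u'}$ lie in $A$, so one of them is a unit. For that $u$ we get $f/f_u\in A[M]$. For the rest of this step, scale $f$ so that $f_u=1$.

By (∗), $f$ divides in $A[M]$ every $g'$ with $D(g')\subset\Omega_A$. Thus $\Omega_A\subset D(f)$.

Let $\phi\in\mathcal O(\Omega_A)$. For suitable $a,b$ we have $f^a\phi\in Q[M]$ and $g^bf^a\phi\in A[M]$. Then (∗) gives $f^a\phi\in A[M]$. So the affine schemes $\Omega_A\subset D(f)$ have the same functions, and they are equal.

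**Step 2.** By Step 1, the nonzero $f_u$ define a morphism $\varphi$ from $Y$ to a projective space over $\mathbb Z$. Let $Y_u$ be the preimage of the $u$-th standard chart. The $Y_u$ are quasi-compact and cover $Y$. *They are invariant.*

Let $(g_0,y_0)$ be the generic point of $\mathbb T\times Y$, with values in its function field $Q'$. Both $p^*$ and $\mu^*$ make $Q'$ purely transcendental over $Q$. Since $\Omega_{g_0y_0}=g_0^{-1}\Omega_{y_0}$, the polynomials
$$\sum\mu^*(f_u)\chi^u\qquad\text{and}\qquad\sum p^*(f_u)\chi^u(g_0)\chi^u$$
in $Q'[M]$ are squarefree and have the same zero set. They also have the same exponents, so they differ by a scalar. Therefore $f_{u'}/f_u$ is a semi-invariant of weight $u'-u$. So $\varphi$ is equivariant for a diagonal action, and $Y_u$ is invariant.

**Step 3.** *Each $Y_u$ is affine.*

The ring $B=\mathcal O(Y_u)$ is $M$-graded, and $\psi:Y_u\to\operatorname{Spec}B$ is equivariant. Put $s=\sum_{u'}f_{u'}/f_u\in B$. Restricting Step 1 to the unit section shows that $\psi^{-1}(D(s))=U\cap Y_u$. This set is affine because $\varphi|_U$ is an affine morphism. Since $Y_u$ is quasi-compact and separated, its ring is $B_s$. Thus $\psi$ is an isomorphism over $D(s)$.

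The degree-zero component of $s$ is $1$, so $s$ vanishes identically on no orbit. The action map $\mathbb T\times D(s)\to\operatorname{Spec}B$ is therefore faithfully flat. By equivariance, the base change of $\psi$ along it is an isomorphism. By descent, so is $\psi$. ∎

## 3. Toric schemes

### 3.1 Construction

**Lemma 1.** *For a cone (1), $S_\sigma$ is the saturation of $\Gamma_++\sum\mathbb N\ell_i$ in $L$.*

*Proof.* One inclusion is clear. Suppose $\ell$ is outside the saturation. By Zorn's lemma, choose a convex cone $P\subset L_{\mathbb Q}$ that contains $\Gamma_+$ and the $\ell_i$, and is maximal subject to $\ell\notin P$.

Suppose $a,-a\notin P$. Then $\ell=b+\lambda a=b'-\lambda'a$ with $b,b'\in P$ and $\lambda,\lambda'>0$. Eliminating $a$ gives $\ell\in P$, a contradiction. So $P$ totally orders $L_{\mathbb Q}/(P\cap-P)$. The quotient map lies in $\sigma$ and is negative on $\ell$. ∎

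It follows that $S_\sigma$ generates $L$ and that $V[S_\sigma]\otimes_VK=K[M\cap\operatorname{cone}(u_i)]$. The ring $V[S_\sigma]$ is normal. Indeed, it is the intersection of $K[M]$ with the rings of the Gauss valuations $\sum a_u\chi^u\mapsto\min w(u,v(a_u))$ for $w\in\sigma$.

The face cut out by $\ell\in S_\sigma$ has monoid $S_\sigma+\mathbb Z\ell$, so it corresponds to $D(x^\ell)\subset U_\sigma$. Hence the charts of a fan glue.

To check separatedness, suppose that $\ell$ cuts out $\sigma\cap\tau$ from $\sigma$. Lemma 1 gives $-j\ell\in S_\sigma+S_\tau$ for some $j\ge1$. Adding $(j-1)\ell$ gives $-\ell\in S_\sigma+S_\tau$. Thus $S_{\sigma\cap\tau}=S_\sigma+S_\tau$, and $Y_\Sigma$ is separated.

### 3.2 Orbits and cells

We also need some non-normal schemes. In this subsection, $Y$ is a toric scheme covered by finitely many charts $\operatorname{Spec}V[S]$, each satisfying
$$\Gamma_++\textstyle\sum\mathbb N\ell_i\ \subset\ S\ \subset\ S_\sigma\tag{3}$$
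for some cone (1).

For $y\in Y$, put $S_y=\{\ell:x^\ell\in\mathcal O_{Y,y}\}$ and $\Lambda_y=S_y\cap-S_y$. By separatedness, $y$ lies in the chart of $S$ if and only if $S\subset S_y$. In that case put $\Phi_y=\{\ell\in S:x^\ell(y)\neq0\}$. Then
$$S_y=S-\Phi_y,\qquad\Lambda_y=\Phi_y-\Phi_y .$$
Indeed, if $gx^\ell\in V[S]$ and $g(y)\ne0$, some homogeneous term of $g$ has the same two properties.

The *orbit* of $y$ is $O=\{y':S_{y'}=S_y\}$. It is the spectrum of $V[S_y]/(x^\ell:\ell\in S_y\setminus\Lambda_y)$. Let $\mathfrak p\in\operatorname{Spec}V$ be the image of $y$, and let $M_O$ be the image of $\Lambda_y$ in $M$. The graded pieces of this ring are $\kappa(\mathfrak p)$-lines spanned by units in degrees $u\in M_O$, and are zero otherwise. So
$$O\cong\operatorname{Spec}\kappa(\mathfrak p)[M_O]$$
is a homogeneous space under $\mathbb T_{\kappa(\mathfrak p)}$.

A point $t\in T(F)$ extends to an $F^\circ$-point of the chart if and only if $\operatorname{trop}t\in\sigma(G)$. We then write $\bar t\in Y(\tilde F)$ for its reduction. Points are taken over $V$.

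**Lemma 2.** *The closed fibre has finitely many orbits. For each such orbit $O$ there is a nonempty set $\Delta$ of the form (2) such that $t$ reduces into $O$ exactly when $\operatorname{trop}t\in\Delta$. Every $z\in O(\tilde F)$ is a reduction. The group $T_\Delta(\tilde F)$ has finite index in the stabilizer of $z$, and $\dim T_\Delta=n-\dim O$.*

*Proof.* Let $y\in O$ and $J=\{i:\ell_i\in\Phi_y\}$. For $\ell\in S$, write $j\ell=\gamma+\sum j_i\ell_i$ with $j\ge1$, $\gamma\ge0$ and $j_i\ge0$. Then $\ell\in\Phi_y$ exactly when $\gamma=0$ and $j_i=0$ for all $i\notin J$. So $J$ determines $O$, and the $u_i$ with $i\in J$ span $M_O\otimes\mathbb Q$. This proves everything except the two existence statements.

A valuation ring of $K(T)$ dominating $\mathcal O_{Y,y}$ gives a solution of (2) in an ordered extension of $\Gamma$. By (T1) there is a solution in $G$. Finally, $\mathbb T(F^\circ)$ surjects onto $\mathbb T(\tilde F)$, which acts transitively on $O(\tilde F)$. ∎

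We record two further facts.

**(O1)** An invariant open subset of a chart is a union of sets $D(x^\ell)$. Indeed, $\mathbb T\cdot D(g)$ is the union of the $D(g_u)$, where the $g_u$ are the homogeneous terms of $g$.

**(O2)** In any $V[S]$, the non-invertible monomials span a proper ideal. In $U_\sigma$, its zero set is an orbit $O_\sigma$, with the following properties.

- It lies in the closure of every orbit of $U_\sigma$, because such a closure is defined by non-invertible monomials.
- It lies in the closed fibre exactly when $U_\sigma$ meets that fibre, that is, when $\sigma(G)\ne\emptyset$.
- It misses the charts of proper faces. So it is closed in $Y_\Sigma$ when $\sigma$ is maximal.

### 3.3 Finite generation

**Lemma 3.** *The monoid $S_\sigma$ is generated by $\Gamma_+$ and finitely many elements if and only if all vertices of $P_\sigma$ lie in $\operatorname{Hom}(M,\Gamma_\sigma+\mathbb Q\varepsilon_\sigma)$.*

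*Proof.* Choose integral generators $\lambda^{(j)}$ of the cone $\{\lambda\ge0:\sum\lambda_iu_i=0\}$. Let $\delta$ be the maximum of $0$ and the elements $-\sum_i\lambda_i^{(j)}c_i$. By Lemma 1, $S_\sigma\cap\Gamma=\Gamma_+-\mathbb N\delta$. So finite generation is unaffected by dividing by $\Theta_\sigma$.

We may therefore assume $\Theta_\sigma=0$. Then $\delta=0$, and we write $\varepsilon=\varepsilon_\sigma$. The case $\Gamma=0$ is Gordan's lemma, so assume $\Gamma\neq0$.

For a vertex $\omega$, let $C_\omega=\operatorname{cone}(u_i:\ell_i(\omega)=0)$. This cone is full-dimensional. Linear programming says that $P_\sigma\ne\emptyset$ since $\delta=0$, and that every $u\in M\cap\operatorname{cone}(u_i)$ lies in some $C_\omega$. For fixed $u_i$ and $u$, these are first-order statements about the $c_i$. So they pass from $\mathbb R$ to $\Gamma_{\mathbb Q}$ by (T1). Consequently
$$S_\sigma=\bigcup_\omega S_\omega,\qquad S_\omega=\{\ell=(u,\gamma):u\in C_\omega,\ \ell(\omega)\ge0\}.$$

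Suppose the vertex condition holds, and fix $\omega$. After translating by an element of $\operatorname{Hom}(M,\Gamma)$, we have $\omega=q\varepsilon$ with $q\in N_{\mathbb Q}$. Then $S_\omega$ is generated by $\Gamma_+$ and the elements $(u,j\varepsilon)$ with $u\in C_\omega\cap M$, $j\in\mathbb Z$ and $\langle u,q\rangle+j\ge0$. By Gordan's lemma, finitely many of these suffice.

Conversely, assume finite generation. Fix a vertex $\omega$ and put $\Gamma'=\Gamma+\omega(M)$, so that $[\Gamma':\Gamma]<\infty$. Evaluation at $\omega$ maps $S_\sigma$ onto $\Gamma'_+$. Indeed, any $\ell$ with $\ell(\omega)\ge0$ enters $S_\omega$ after adding a large multiple of the sum of the $\ell_i$ vanishing at $\omega$. Thus $\Gamma'_+$ is finitely generated over $\Gamma_+$.

We finish with the classical initial-index argument of valuation theory. Let $\Gamma\subset\Gamma''\subsetneq\Gamma'$ be a subgroup, and let $g$ be the smallest generator outside $\Gamma''$. Then $g$ is the least element of $\Gamma'_+\setminus\Gamma''$. If $0<a<g$, both $a$ and $g-a$ would lie in $\Gamma''$, which is impossible. So $g$ is the least positive element of $\Gamma'$.

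Thus, if $\Gamma'\ne\Gamma$, then $\Gamma'$ has a least positive element $g$, and no proper subgroup containing $\Gamma$ contains $g$. Hence $\Gamma'=\Gamma+\mathbb Zg$. Since $\mathbb Zg$ is convex, the positive generator of $\Gamma\cap\mathbb Zg$ is $\varepsilon$. Therefore $\Gamma'\subset\Gamma+\mathbb Q\varepsilon$. ∎

### 3.4 Proof of Theorem B

By §3.1 and Lemma 3, the stated fans give normal toric schemes of finite type.

Conversely, let $Y$ be such a scheme. A nonempty invariant affine open subset contains $T$, so its ring is $V[S]$ for some $S$. This monoid generates $L$, is finitely generated over $\Gamma_+$, and is saturated by normality. By Lemma 1, $S=S_\sigma$ for a cone $\sigma$. By Theorem A, finitely many such $U_\sigma$ cover $Y$.

Let $U'\subset U_\sigma$ be a nonempty invariant affine open subset. By (O1), it is a union of sets $D(x^\ell)$. By (O2), one of these monomials is invertible on $U'$. So $U'$ is the chart of a face of $\sigma$.

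By separatedness, $U_\sigma\cap U_\tau$ is affine with monoid $S_\sigma+S_\tau$. Hence $\sigma\cap\tau$ is a face of both cones. Thus $Y=Y_\Sigma$ for a fan $\Sigma$, and Lemma 3 gives the vertex condition.

Finally, any nonempty invariant affine open $U_\tau\subset Y$ lies in each chart that meets $O_\tau$. Hence $\tau\in\Sigma$. So $\Sigma$ is the set of cones of all such open subsets, and is determined by $Y$. ∎

## 4. A flatness criterion

The next proposition is the key to Theorem C. The family in it is not proper, so equal fibres need not correspond to equal points of a Hilbert scheme. Formal functions were used for a related descent in the smooth case in [LQ].

Let $H$ be projective over $\mathbb Z$, and let $\mathcal U\subset\mathbb T\times H$ be a closed subscheme that is flat over $H$. Let $A$ be a normal domain with fraction field $Q$, and let $h\in H(Q)$. Define:

- $\hat Y\subset H_A$, the schematic closure of $h$;
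- $\mathcal Z\subset\mathbb T_A$, the schematic closure of $\mathcal U_h$.

Fix a homomorphism from $A$ to an algebraically closed field $\kappa$, with kernel $\mathfrak m$. Put $E=\hat Y\otimes_A\kappa\subset H_\kappa$.

**Proposition 4.** *If only finitely many subschemes of $\mathbb T_\kappa$ occur as $\mathcal U_e$ with $e\in E(\kappa)$, then $\mathcal Z$ is flat over $A$ at all points over $\mathfrak m$.*

We first isolate an elementary fact.

**Lemma 5.** *A map of flat modules over a noetherian ring $R$ is bijective if it is bijective on every fibre.*

*Proof.* View the map as a two-term complex $C$, and suppose it is not acyclic. Choose an ideal $\mathfrak a$ maximal such that $C/\mathfrak aC$ is not acyclic. For $a\notin\mathfrak a$, tensor $C$ with
$$0\to R/(\mathfrak a:a)\xrightarrow{a}R/\mathfrak a\to R/(\mathfrak a+aR)\to0 .$$
Maximality shows that $(\mathfrak a:a)=\mathfrak a$ and that $a$ acts bijectively on the homology of $C/\mathfrak aC$. So $\mathfrak a$ is prime, and this homology equals that of $C\otimes\kappa(\mathfrak a)$. The latter is zero, a contradiction. ∎

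*Proof of Proposition 4.*

**Step 1: reduction to noetherian $A$.** Normalize the finitely generated subrings of $A$ in their own fraction fields. This writes $A$ as a filtered union of normal domains $A_i$ of finite type over $\mathbb Z$. We may assume $h$ is defined over each $\operatorname{Frac}A_i$. Form $\hat Y_i$, $\mathcal Z_i$ and $E_i\subset H_\kappa$ accordingly.

On an affine open $\operatorname{Spec}R\subset H$ containing $h$, the ideal of $\hat Y$ is $\ker(R\otimes A\to Q)$. This is the colimit of the ideals of the $\hat Y_i$. So the ideal of $E$ is the increasing union of those of the $E_i$. Since $H_\kappa$ is noetherian, $E_i=E$ for large $i$. The hypothesis then holds for $A_i$.

Also $\mathcal O(\mathcal Z)=\bigcup\mathcal O(\mathcal Z_i)$, and flatness of local rings passes to filtered colimits. So we may assume that $A$ is noetherian. After localizing, $\mathfrak m$ is its maximal ideal.

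Now $\hat Y\to\operatorname{Spec}A$ is projective and birational. By normality, $H^0(\hat Y,\mathcal O)=A$. By Zariski's connectedness theorem, $E$ is connected.

**Step 2: the fibres over $E$ are all equal.** For a closed subscheme $W\subset\mathbb T_\kappa$, put
$$E_W=\{e\in E:\mathcal U_e=W_{\kappa(e)}\}.$$

This set is constructible. Indeed, let $R$ be the ring of an integral affine subscheme of $E$, and let $I,I'\subset R[M]$ be the ideals of the two families. By generic freeness, after shrinking we may assume that $R[M]/(I+I')$, $(I+I')/I$ and $(I+I')/I'$ are free over $R$. The fibres then agree everywhere or nowhere.

The set $E_W$ is also stable under specialization, because a flat closed subscheme over a valuation ring is determined by its generic fibre. So it is closed.

Finitely many disjoint sets $E_W$ cover the closed points of $E$, and hence cover $E$. By connectedness, $E=E_W$ for a single $W$.

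**Step 3: a basis on every thickening.** Choose $B\subset M$ such that the $\chi^b$, $b\in B$, form a basis of $\mathcal O(W)$. Let $\hat Y_j=\hat Y\otimes A/\mathfrak m^j$. By Step 2 and Lemma 5, these monomials form a basis of the structure sheaf of $\mathcal U|_{\hat Y_j}$ over $\mathcal O_{\hat Y_j}$.

Let $\mathcal I$ be the ideal sheaf of $\mathcal U|_{\hat Y}$ in $\mathbb T\times\hat Y$. By flatness, $\mathcal I/\mathfrak m^j\mathcal I$ is the ideal of $\mathcal U|_{\hat Y_j}$. Put $C_j=H^0(\hat Y_j,\mathcal O)$. Taking global sections gives isomorphisms
$$H^0(\mathcal I/\mathfrak m^j\mathcal I)\oplus C_j^{(B)}\xrightarrow{\ \sim\ }C_j[M].\tag{4}$$
Here the superscript $(B)$ denotes a direct sum indexed by $B$.

**Step 4: descent.** Put $I=H^0(\mathcal I)\subset A[M]$. The scheme $\mathcal U|_{\hat Y}$ is flat over the integral scheme $\hat Y$. So a function vanishes on it exactly when it vanishes on $\mathcal U_h$. Thus $I$ is the ideal of $\mathcal Z$. Consider
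$$\phi:I\oplus A^{(B)}\to A[M],\qquad\phi_j=\phi\otimes A/\mathfrak m^j .$$
Apply (T3) to $\mathcal O_{\hat Y}$ over $A$, and to $\mathcal I$ over $A[M]$. Comparison with (4) shows that $(\phi_j)$ is a pro-isomorphism.

The transition maps between the cokernels of the $\phi_j$ are surjective. So these cokernels vanish. Since $A[M]$ is free, each $\phi_j$ is then split surjective. Hence the transition maps between the kernels are also surjective, and the kernels vanish too.

Therefore $\mathcal O(\mathcal Z)\otimes A/\mathfrak m^j$ is free over $A/\mathfrak m^j$ for all $j$. The local criterion of flatness finishes the proof. ∎

## 5. Existence and the local criterion

### 5.1 The family of translates

For a toric scheme $Y$ with action $\mu$, let
$$\mathcal F=\mu^{-1}(\mathcal X)\subset\mathbb T\times Y .$$
The involution $(g,y)\mapsto(g^{-1},gy)$ identifies $m$ with the projection $\mathcal F\to Y$. We have $\mathcal F_t=t^{-1}X$ for points $t$ of $T$, and $\mathcal F_{gy}=g^{-1}\mathcal F_y$ in general.

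Schematic closure commutes with the flat base change $\mu$, and $\mathcal F|_T\cong X\times_KT$ is flat over $T$. So $\mathcal F$ is the schematic closure of its generic fibre over $Y$. In particular, any $Y$-flat closed subscheme of $\mathbb T\times Y$ with that generic fibre equals $\mathcal F$.

The flat locus of $m$ is invariant under the action of $\mathbb T$ on the first factor. Indeed, $\mathrm{id}_{\mathbb T}\times m$ is the base change of $m$ along both flat maps $\mu,p:\mathbb T\times Y\to Y$.

Following Tevelev and Gubler, embed $\mathbb T\subset\mathbb P^n$, and let $H$ be the Hilbert scheme over $\mathbb Z$ for the Hilbert polynomial of the closure $\overline X\subset\mathbb P^n_K$. Let $\mathcal U\subset\mathbb T\times H$ be the restriction of the universal family. Let $\mathbb T$ act by $g[Z]=[g^{-1}Z]$, and define
$$h:T\to H,\qquad h(t)=[t^{-1}\overline X].$$
The action is diagonal in the Plücker coordinates attached to a monomial basis. So the nonzero coordinates of $h$ are monomials $x^{q_1},\dots,x^{q_s}$.

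For $Y=Y_\Sigma$, let $\hat Y\subset H\times Y$ be the closure of the graph of $h$. It is a toric scheme, projective over $Y$. Its charts have monoids $S_\sigma+\sum_i\mathbb N(q_i-q_j)$, so they are of the form (3).

If $t\in T(F)$ extends to $Y(F^\circ)$, then it extends to $\hat Y(F^\circ)$. If $e$ is its reduction there, flatness of $\mathcal U$ gives $\operatorname{in}_tX=\mathcal U_e$. Lemma 2 for $\hat Y$ therefore gives, for every $z\in Y(\tilde F)$,
$$\mathcal L(z):=\{\operatorname{in}_tX:\bar t=z\}=\{\mathcal U_e:e\in\hat Y_z(\tilde F)\}.\tag{5}$$

For $z\in O_\Delta(\tilde F)$, the torus $T_\Delta$ acts on the nonempty projective scheme $\hat Y_z$. By Borel's fixed point theorem it has a fixed point. Hence:
$$\text{for every cell }\Delta,\text{ some }\operatorname{in}_tX\text{ with }\operatorname{trop}t\in\Delta\text{ is }T_\Delta\text{-invariant}.\tag{6}$$

### 5.2 Proof of Theorem C(2)

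We add a fourth equivalent condition:

*(d) $\mathcal L(z)$ is finite for some $z\in O_\Delta(\tilde F)$.*

**(a)⇒(b).** Pull $\mathcal F$ back along the $F^\circ$-point $t$. The result has generic fibre $t^{-1}X_F$ and is flat at every point of its special fibre. At these points it agrees with the closure of its generic fibre. Thus $\operatorname{in}_tX=\mathcal F_{\bar t}$. Now use transitivity on $O_\Delta(\tilde F)$.

**(b)⇒(c).** This follows from (6), since translates of an invariant subscheme are invariant.

**(c)⇒(d).** By Lemma 2, $\hat Y(\tilde F)$ has finitely many $\mathbb T(\tilde F)$-orbits. Two points of $\hat Y_z(\tilde F)$ in the same orbit differ by an element stabilizing $z$. That stabilizer contains $T_\Delta(\tilde F)$ with finite index. So $\hat Y_z(\tilde F)$ has finitely many $T_\Delta(\tilde F)$-orbits. By (c) and (5), $\mathcal U_e$ is constant on each of them.

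**(d)⇒(a).** By (5), Proposition 4 applies to a chart containing $z$. It shows that $\mathcal F$ is flat at all points over the image of $z$. By invariance of the flat locus, it is flat at all points over $O_\Delta$. ∎

### 5.3 Properness and existence

**Lemma 6.** *We have $\operatorname{in}_tX\neq\emptyset$ if and only if $\operatorname{trop}t\in\operatorname{Trop}X$. If $X$ has pure dimension $d$, so does every nonempty $\operatorname{in}_tX$.*

*Proof.* If $x\in X(F)$ and $\operatorname{trop}x=\operatorname{trop}t$, then $t^{-1}x$ reduces to a point of $\operatorname{in}_tX$.

Conversely, a point of $\operatorname{in}_tX$ is a specialization of a point of $t^{-1}X_F$. This gives such an $x$ over a valued extension of $F$, and hence over $F$ by (T2).

For the dimension, apply (T4) to the closures of the irreducible components of $t^{-1}X_F$. ∎

**Lemma 7.** *The closure $\mathcal X\subset Y_\Sigma$ is universally closed over $V$ if and only if $\operatorname{Trop}X\subset|\Sigma(G)|$.*

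*Proof.* Necessity is the valuative criterion for $F^\circ$.

For sufficiency we use (T5). Let $K'/K$ be a field extension, let $W\supset V$ be a valuation ring of $K'$, and let $x\in X(K')$. In the residue field of $W$, choose a valuation ring dominating the image of $V$. Its preimage $W'\subset W$ is a valuation ring of $K'$ dominating $V$, so it extends $v$.

The inclusion $\operatorname{Trop}X\subset|\Sigma(G)|$ is a first-order sentence with parameters in $K$. By (T2), it holds over an algebraically closed, nontrivially valued extension of $(K',W')$. So $x$ extends to a $W'$-point of some $U_\sigma$. Hence it extends to a $W$-point of $\mathcal X$. ∎

**Proof of Theorem C(1).** Let $\rho_j=\{w:w(q_i-q_j)\ge0\text{ for all }i\}$. Take the cones $\sigma\cap\rho_j$, with $\sigma$ in the fan of $\mathbb P^n_V$. If $\ell$ cuts out $\sigma\cap\tau$ from $\sigma$, then $\ell+q_i-q_j$ cuts out $\sigma\cap\rho_j\cap\tau\cap\rho_i$ from $\sigma\cap\rho_j$. So these cones generate a fan $\Sigma'$. We have $|\Sigma'(G)|=N_G$, so $\mathcal X\subset Y_{\Sigma'}$ is universally closed by Lemma 7.

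By construction, $h$ extends to $Y_{\Sigma'}\to H$. By §5.1, $\mathcal F$ is the pullback of $\mathcal U$. Thus $m$ is flat and finitely presented. Its image is therefore an invariant quasi-compact open set containing $\mathcal X$. By (O1), this image is $Y_\Sigma$ for a subfan $\Sigma$, and $\Sigma$ is tropical.

For the second assertion, take $\hat Y$ for $Y=\mathbb P^n_V$. It is projective over $V$, and $h$ extends to it. The same argument applies, and the image of $m$ is the required toric scheme. ∎

## 6. The global statements

Throughout this section, $Y=Y_\Sigma$. A morphism is *universally generizing* if generizations lift after every base change. Flat morphisms have this property.

**Lemma 8.** *Suppose $\mathcal X$ is universally closed and $m$ is universally generizing. Then $m$ is surjective if and only if $\Sigma$ is supported on $\operatorname{Trop}X$.*

*Proof.* Suppose $m$ is surjective, and let $\operatorname{trop}t\in|\Sigma(G)|$. The pullback of $\mathcal F$ along the $F^\circ$-point $t$ has a point in its special fibre. That point generizes to the generic fibre, so $\operatorname{in}_tX\ne\emptyset$. Lemmas 6 and 7 give $|\Sigma(G)|=\operatorname{Trop}X$.

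For maximal $\sigma$, the set $\mathcal X\cap O_\sigma$ is nonempty and closed. Its image in $\operatorname{Spec}V$ is a single point, which must be closed. By (O2), $\sigma(G)\ne\emptyset$.

Conversely, suppose $\Sigma$ is supported on $\operatorname{Trop}X$. For maximal $\sigma$, the orbit $O_\sigma$ lies in the closed fibre. By Lemma 2, it contains the reduction of a point of $X(F)$. The image of $m$ is a union of orbits and is stable under generization. By (O2), it contains $U_\sigma$. ∎

**Proof of Theorem C(3).** A tropical fan has the stated properties by Lemma 8 and part (2).

Conversely, assume these properties. By Lemma 7, $\mathcal X$ is universally closed. So every $x\in\mathcal X$ specializes to a point $x'$ of the closed fibre. By part (2), $m$ is flat at $(1,x')$, and hence at $(1,x)$. By invariance, $m$ is flat everywhere. It is surjective by Lemma 8. ∎

The next lemma is a form of Chevalley's criterion. It replaces the use of the balancing condition in [G, §14].

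**Lemma 9.** *Let $X$ have pure dimension $d$. Then the fibres of $m$ have dimension at least $d$ at every point. If all nonempty fibres have dimension $d$, then $m$ is universally generizing.*

*Proof.* The scheme $\mathbb T\times\mathcal X$ has finitely many irreducible components. Each dominates $Y$, with generic fibre of dimension $d$. The first claim follows from (T4).

It suffices to prove the second claim locally on each reduced component. By (T4), such a piece is quasi-finite over $R=A[x_1,\dots,x_d]$, where $\operatorname{Spec}A$ is a chart of $Y$. It dominates $\operatorname{Spec}R$ by dimension. By Zariski's main theorem, it is open in $\operatorname{Spec}R'$ for an integral extension of domains $R\subset R'$.

Since $R$ is normal, going-down holds for this extension. For the same reason it holds after adjoining any set of variables. It is also preserved on passing to a quotient of the base. Every $R$-algebra is a quotient of a polynomial ring, so going-down holds after every base change. Finally, $R$ is flat over $A$. ∎

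**Proof of Theorem D.** Orbit maps onto an orbit $O$ are flat and surjective, with fibres of pure dimension $n-\dim O$. So for $x\in\mathcal X\cap O$,
$$\dim_{(1,x)}m^{-1}(x)=\dim_x(\mathcal X\cap O)+n-\dim O.\tag{7}$$
Likewise, the intersection condition in Theorem D says exactly that $m$ is surjective with fibres of pure dimension $d$. If it holds and $\mathcal X$ is universally closed, then Lemmas 9 and 8 show that $\Sigma$ is supported on $\operatorname{Trop}X$.

Conversely, let $\Sigma$ be supported on $\operatorname{Trop}X$. By Lemma 7, $\mathcal X$ is universally closed. For each cell $\Delta$, statement (6) and Lemma 6 give a nonempty $d$-dimensional scheme on which $T_\Delta$ acts freely. Hence
$$n-\dim O'\le d\quad\text{for every orbit }O'\text{ of the closed fibre}.\tag{8}$$

Let $O$ be an orbit of the closed fibre, and let $k$ be the residue field of $V$. Let $\zeta$ be the generic point of an $e$-dimensional component of $\mathcal X\cap O$. The residues of the monomials in $\Lambda_\zeta\cong M_O$ generate $\kappa(\zeta)$ over $k$. Choose $e$ of them forming a transcendence basis. Then choose a valuation $\nu$ of $\kappa(\zeta)$, trivial on $k$, that gives them $\mathbb Z$-independent values.

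By universal closedness, $\nu$ has a centre $\zeta'\in\mathcal X$. It lies in an orbit $O'$ of the closed fibre. We have $\Lambda_{\zeta'}\subset\Lambda_\zeta$, and $\nu$ vanishes on $\Lambda_{\zeta'}$. Thus $\dim O'\le\dim O-e$. By (8),
$$e\le d+\dim O-n .$$

So the quantity (7) is at most $d$ on the closed fibre. Every point of $\mathcal X$ specializes to that fibre, so by semicontinuity it is at most $d$ everywhere. By Lemma 9, all nonempty fibres of $m$ have pure dimension $d$, and $m$ is universally generizing. By Lemma 8, $m$ is surjective. ∎

**Proof of Corollary E.**

(1) Choose $F$ to contain $K'$. The induced fan is generated by the cones $\sigma'$ defined by the same inequalities as the $\sigma\in\Sigma$. By Lemma 1, $S_{\sigma'}\cap L=S_\sigma$, so maximal cones correspond. The polyhedra, cells and initial degenerations are unchanged. Apply Theorem C(3).

(2) Let $z\in O_\Delta(\tilde F)$. By Theorem D, $\mathcal F_z$ has pure dimension $d=\dim X$. Each member of $\mathcal L(z)$ is a reduced closed subscheme of $\mathcal F_z$ of pure dimension $d$. It is therefore a reduced union of irreducible components of $\mathcal F_z$. There are only finitely many such unions, so (d) holds. Apply Theorem C(3). ∎

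**Example.** Let $a\in K^\times$, and let $X\subset\mathbb G_m^3$ have ideal
$$\bigl(y-1-ax(z-1),\ (z-1)^2\bigr).$$
Then $\operatorname{Trop}X$ is the first coordinate axis. Take $t=(t_1,1,1)$.

- If $v(at_1)>0$, the initial ideal is $(y-1,(z-1)^2)$.
- If $v(at_1)<0$, it is $(z-1,(y-1)^2)$.
- If $v(at_1)=0$, it is $(y-1-cx(z-1),(z-1)^2)$ with $c\neq0$.

Only the first two are invariant under scaling $x$. So over any valuation ring, a fan supported on this line is tropical exactly when the point $(-v(a),0,0)$ is one of its cells. In particular, reducedness cannot be dropped from Corollary E(2).
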